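# The small-diffusion limit of the principal eigenvalue with arbitrary critical points on the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the behaviour, as $D\to0$, of the principal eigenvalue of $-D\Delta-2\nabla f\cdot\nabla+V$ under Dirichlet, Neumann and Robin conditions, for every $f\in C^2(\bar\Omega)$. This removes the hypotheses on boundary critical points in the theorems of Chen–Lou and Peng–Zhang–Zhou. We classify the boundary Hessians that force convergence and give the limit for them. They include all nondegenerate Hessians. For every other Hessian there is a $C^\infty$ function $f$ for which the limit does not exist. For real-analytic data the limit always exists. More precisely, in dimension at least two, a Denjoy–Carleman class forces convergence if and only if it is quasianalytic.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded domain with $C^2$ boundary and outer unit normal $n$. Let $f\in C^2(\bar\Omega)$, $V\in C(\bar\Omega)$, $\beta\in C(\partial\Omega)$ and $k\in[0,\infty]$. Denote by $\lambda(D,k)$ the principal eigenvalue of
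$$-D\Delta\phi-2\nabla f\cdot\nabla\phi+V\phi=\lambda\phi\ \text{ in }\Omega,\qquad \partial_n\phi+k\beta\phi=0\ \text{ on }\partial\Omega .$$
The value $k=\infty$, with $\beta>0$, means the Dirichlet condition. In the notation of [CL, PZZ], $f=\alpha m$.

Put $\varepsilon=\sqrt D$ and $w=e^{f/D}\phi$. Then $\lambda(D,k)$ is the minimum of
$$Q(w)=\int_\Omega\big(|\varepsilon\nabla w-\varepsilon^{-1}w\nabla f|^2+Vw^2\big)+\varepsilon^2k\int_{\partial\Omega}\beta w^2$$
over $w\in H^1(\Omega)$ with $\|w\|=1$. Throughout, $\|\cdot\|$ is the $L^2$ norm, $\infty\cdot0=0$ and $\inf\emptyset=+\infty$.

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$, let $\nabla_T$ be the tangential gradient, and set
$$\Sigma_1=\{x\in\Omega:\nabla f=0\},\qquad \Sigma_2=\{x\in\partial\Omega:\nabla f=0\},$$
$$\Sigma_3=\{x\in\partial\Omega:\nabla_Tf=0,\ \partial_nf>0\}.$$
Write $A_x=\nabla^2f(x)$. At a critical point $x$ of $f|_{\partial\Omega}$, let $B_x$ be the Hessian of $f|_{\partial\Omega}$. For a symmetric operator $A$ put $A^+=(A+|A|)/2$ and $\sigma(A)=2\operatorname{tr}A^+$.

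### 1.1 Known results

The formula
$$\lim_{D\to0}\lambda(D,k)=\min\Big\{\inf_{\Sigma_1\cup\Sigma_2}\big(V+\sigma(A_x)\big),\ \inf_{\Sigma_3}\big(V+\sigma(B_x)+2k\beta\,\partial_nf\big)\Big\}\tag{1}$$
is known in two cases.

- For $k<\infty$, it holds if at every $x\in\Sigma_2$ the matrix $A_x$ is invertible and has $n(x)$ as an eigenvector. This is due to Chen and Lou [CL] for $k=0$, and to Peng, Zhang and Zhou [PZZ, Theorem 1.4] in general.
- For $k=\infty$, it holds if $A_xn(x)=0$ at every $x\in\Sigma_2$ [PZZ, Theorem 1.3]. Under this hypothesis the same limit is obtained when $k\to\infty$ with $\liminf kD>0$ [PZZ, Theorem 2.1].

Chen and Lou observed that (1) can fail without their hypothesis; see [PZZ, Remark 1.1].

Later work includes the analogue of (1) for Morse functions on closed manifolds [XZ], and refined Dirichlet asymptotics under structural assumptions by Guo, Lou and Zhang (see the account in [Z]). For Morse functions and the Dirichlet condition, Le Peutrec and Nectoux [LN] study exponentially small eigenvalues when critical points lie on the boundary. In the same setting, Blassel, Lelièvre and Stoltz [BLS] obtain a harmonic approximation by half-space oscillators, under geometric assumptions on the boundary near the critical points.

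K. Zhang [Z] recently showed that the Neumann limit can fail to exist for $f\in C^{1,1}$ on an interval. That example relies on a discontinuity of $f''$.

### 1.2 New results

We use two model energies. For a symmetric operator $A$ and a vector $c$, let
$$G(A,c)=\sigma(A)+\operatorname{dist}(c,\operatorname{ran}A)^2 .$$
Given a unit vector $n$, let $H=\{y:y\cdot n<0\}$ and $T=n^\perp=\partial H$. For $\gamma\in[0,\infty]$ define
$$E_\gamma(A,c)=\inf_u\Big\{\int_H|\nabla u-(Ay+c)u|^2+\gamma\int_Tu^2\Big\},\qquad \mu_\gamma(A)=E_\gamma(A,0).$$
The infimum is over $u\in H^1(H)$ with bounded support and $\|u\|=1$. At a point $x\in\partial\Omega$ we always take $n=n(x)$. We write $B$ for the compression of $A$ to $T$, and
$$K=\ker A\cap T .$$
If $x\in\Sigma_2$ and $A=A_x$, then $B=B_x$.

We allow $k$ to vary with $D$. Fix sequences with
$$\varepsilon_j\to0,\qquad k_j\to k\in[0,\infty],\qquad \gamma_j:=\varepsilon_jk_j\to\kappa\in[0,\infty],$$
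and put $\lambda_j=\lambda(\varepsilon_j^2,k_j)$. If $k=\infty$ we assume $\beta>0$; otherwise $\beta$ may have any sign. A fixed Neumann or Robin condition has $\kappa=0$, and the Dirichlet condition has $\kappa=\infty$.

**Definition.** A *profile* is a sequence $x_j\to x$ in $\bar\Omega$, defined along a subsequence of the indices, of one of the following three types. Each profile has a *cost*.

- *Interior:* $d(x_j)/\varepsilon_j\to\infty$ and $\nabla f(x_j)/\varepsilon_j\to c$. The cost is $V(x)+G(A_x,c)$.
- *Half-space:* $x_j\in\partial\Omega$ and $\nabla f(x_j)/\varepsilon_j\to c$. The cost is $V(x)+E_{\kappa\beta(x)}(A_x,c)$.
- *Layer:* $x_j\in\partial\Omega$, $\partial_nf(x_j)/\varepsilon_j\to+\infty$, $\nabla_Tf(x_j)/\varepsilon_j\to\tau$, and $k_j\partial_nf(x_j)\to p<\infty$. The cost is $V(x)+G(B_x,\tau)+2p\beta(x)$.

Layer profiles can exist only if $\kappa=0$.

**Theorem 1 (general formula).** *For every $f\in C^2(\bar\Omega)$, $\liminf_j\lambda_j$ equals the infimum of the costs of all profiles.*

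The sequences $\varepsilon_j,k_j$ are arbitrary, so this determines every subsequential limit.

**Definition.** A symmetric matrix $A$ is *tame*, relative to $n$ and $\kappa$, if $K=\{0\}$ or if one of the following holds:

- $\kappa=\infty$ and $n\notin\operatorname{ran}A$;
- $\kappa=0$, and either $A^+n=0$ or $n\in A(T)$;
- $0<\kappa<\infty$ and $An=0$.

Every invertible matrix is tame. When $N=1$, every matrix is tame.

**Theorem 2 (the limit).** *If $A_x$ is tame at every $x\in\Sigma_2$, then $\lambda_j$ converges to*
$$\Lambda=\min\Big\{\inf_{\Sigma_1}\big(V+\sigma(A_x)\big),\ \inf_{\Sigma_2}\big(V+\mu_{\kappa\beta(x)}(A_x)\big),\ \inf_{\Sigma_3}\big(V+\sigma(B_x)+2k\beta\,\partial_nf\big)\Big\}.$$

The new term $\mu_\gamma(A)$ is the ground-state energy of an oscillator on a half-space. Proposition 7 says exactly when it agrees with the term in (1):
$$\mu_\infty(A)=\sigma(A)\iff n\notin\operatorname{ran}A,$$
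$$\mu_0(A)=\sigma(A)\iff n\text{ is an eigenvector of }A^+ .$$
Thus Theorem 2 contains both known cases of (1).

It also locates the transition from Robin to Dirichlet behaviour. The set $\Sigma_3$ drops out as soon as $k\to\infty$, while $\Sigma_2$ changes its contribution at $k\asymp D^{-1/2}$. If $An=0$, then $\mu_\gamma(A)=\sigma(A)$ for all $\gamma$. Hence the condition $\liminf kD>0$ in [PZZ, Theorem 2.1] can be dropped.

For every fixed boundary condition, tameness is the exact condition on the Hessian.

**Theorem 3 (tameness is optimal).** *Let $\partial\Omega$ be $C^\infty$. Fix $k\in[0,\infty]$ and $x_0\in\partial\Omega$, and let $A$ be any symmetric matrix that is not tame at $x_0$. There is $f\in C^\infty(\bar\Omega)$, with an isolated critical point at $x_0$ and Hessian $A$ there, such that for $V=L|x-x_0|^2$ and all large $L$,*
$$\liminf_{D\to0}\lambda(D,k)=\sigma(A)<\mu_\infty(A)=\limsup_{D\to0}\lambda(D,k)\qquad\text{if }k=\infty,$$
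$$\liminf_{D\to0}\lambda(D,k)=\sigma(B)<\mu_0(A)=\limsup_{D\to0}\lambda(D,k)\qquad\text{if }k<\infty .$$

For example, take $N\ge2$ and $A=n\otimes n$. The Dirichlet eigenvalue oscillates between $2$ and $4$. The Neumann and Robin eigenvalues oscillate between $0$ and $2$.

Finally we find the regularity that restores convergence. Let $M_0=1$, and let $M_l/l!$ be nondecreasing and log-convex. The Denjoy–Carleman class $C^M$ consists of the smooth functions that locally satisfy $|\partial^\nu u|\le C^{|\nu|+1}M_{|\nu|}$ for all multi-indices $\nu$. It is an algebra containing the analytic functions. It is *quasianalytic* if $\sum M_l/M_{l+1}=\infty$. The analytic class $M_l=l!$ is quasianalytic, and the Gevrey classes $M_l=(l!)^s$ with $s>1$ are not.

**Theorem 4 (regularity threshold).** *Fix $k\in[0,\infty]$.*

1. *Let $C^M$ be quasianalytic. Suppose that near each point of $\Sigma_2$ the boundary is a $C^M$ graph and $f$ extends to a $C^M$ function. Then $\lim_{D\to0}\lambda(D,k)$ exists in $(-\infty,+\infty]$, whatever the Hessians are.*
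2. *If $C^M$ is not quasianalytic and $\partial\Omega$ is analytic, then the function $f$ in Theorem 3 can be chosen in $C^M$.*

The proofs use IMS localization and harmonic approximation, as in Simon [S]. The test function in Lemma 6 is adapted from [CL, PZZ]. The idea of producing non-convergence by alternating between scales appears in [BXZZ] and [Z]. Here the mechanism is the position of almost critical points relative to the boundary, which is compatible with smoothness.

## 2. The model energies

For each $\rho>0$ there is a locally finite family of smooth functions $\zeta_i$ on $\mathbb R^N$, with supports of diameter at most $\rho$, such that $\sum\zeta_i^2=1$ and $\sum|\nabla\zeta_i|^2\le C_N\rho^{-2}$. For any vector field $b$, expanding the squares gives the IMS formula
$$\sum_i|\nabla(\zeta_iu)-b\,\zeta_iu|^2=|\nabla u-bu|^2+u^2\sum_i|\nabla\zeta_i|^2 .\tag{2}$$

Put $\Gamma(y)=\exp(-\frac12|A|y\cdot y)$. Fix an even $\theta\in C_c^\infty(\mathbb R^N)$ equal to $1$ near $0$, and put $\theta_R(y)=\theta(y/R)$. We will use the pointwise identity
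$$|\nabla u-uAy|^2=\big|\nabla u+u|A|y\big|^2-2A^+y\cdot\nabla(u^2).\tag{3}$$

**Lemma 5.** *The infimum of $\|\nabla u-(Ay+c)u\|^2$ over compactly supported $u\in H^1(\mathbb R^N)$ with $\|u\|=1$ is $G(A,c)$.*

*Proof.* Write $c=Az+\xi$ with $\xi\in\ker A$. A translation removes $Az$. Expanding the square shows that $\xi$ adds exactly $|\xi|^2$. So assume $c=0$.

Integrating (3) gives the lower bound $\sigma(A)$. Let $r=\dim\ker A$ and $u=\Gamma\theta_R$. The energy of $u$ exceeds $\sigma(A)\|u\|^2$ by $\int\Gamma^2|\nabla\theta_R|^2=O(R^{r-2})$, while $\|u\|^2\asymp R^r$. Let $R\to\infty$. ∎

From now on choose coordinates with $n=-e_N$ and write $y=(y',t)$. Then $H=\{t>0\}$ and
$$A=\begin{pmatrix}B&a\\ a^{\mathsf T}&a_0\end{pmatrix}.$$
We write $\nabla'$ for the gradient in $y'$.

**Lemma 6.** *Let $b_j(y)=(\tau_j,-s_j)+Ay+o(1)$ locally uniformly on $\bar H$, where $\tau_j\to\tau$ and $s_j\to+\infty$. Let $v\in C_c^\infty(T)$ with $\|v\|=1$. There are $u_j\in H^1(H)$, supported in a fixed bounded set, such that*
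$$\|u_j\|\to1,\qquad\int_Tu_j^2=2s_j,\qquad\|\nabla u_j-b_ju_j\|\to\|\nabla'v-(By'+\tau)v\| .$$

*Proof.* Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Put $\rho_j=\sqrt{2s_j}\,e^{-s_jt+t\,a\cdot y'}$ and $u_j=v(y')\chi(t)\rho_j$. Then $\|u_j\|\to1$ and $\int_Tu_j^2=2s_j$. Up to $o(1)$ in $L^2$, the tangential and normal components of $\nabla u_j-b_ju_j$ are
$$\chi\rho_j\big(\nabla'v-(By'+\tau_j)v\big)\qquad\text{and}\qquad v\rho_j\,(\chi'-a_0t\chi).$$
The measures $\rho_j^2\,dt$ converge to the unit mass at $t=0$, uniformly for $y'\in\operatorname{supp}v$. This gives the last assertion. ∎

**Proposition 7.**

**(a)** *We have $E_\gamma(A,c)\ge\sigma(B)$ and $E_\infty(A,c)\ge\sigma(A)$. For $z\in T$ and $\xi\in K$,*
$$E_\gamma(A,Az+\xi)=\mu_\gamma(A)+|\xi|^2 .$$
*Also $\sigma(B)\le\sigma(A)$, with equality if and only if $A^+n=0$.*

**(b)** *$\mu_\infty(A)=\sigma(A)$ if and only if $n\notin\operatorname{ran}A$. If $|A|n=s\,n$, then $\mu_\infty(A)=\sigma(A)+2s$.*

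**(c)** *$\mu_0(A)\le\sigma(A)$, with equality if and only if $n$ is an eigenvector of $A^+$.*

**(d)** *$\mu_0(A)=\sigma(B)$ if and only if $A^+n=0$ or $n\in A(T)$.*

*Proof.* (a) For the first bound, apply Lemma 5 on each hyperplane $t=\text{const}$. For the second, extend $u$ by zero. The identity follows by translating and expanding, as in Lemma 5.

Let $\Pi$ be the orthogonal projection onto the positive spectral subspace of $B$. Then
$$\operatorname{tr}B^+=\operatorname{tr}(\Pi A)\le\operatorname{tr}(\Pi A^+)\le\operatorname{tr}A^+-A^+n\cdot n .$$
So $\sigma(B)\le\sigma(A)$, and equality forces $A^+n=0$. Conversely, if $A^+n=0$, the positive eigenspaces of $A$ lie in $T$, and equality holds.

For the remaining parts write $q(u)=\int_H|\nabla u-uAy|^2$. The variables in $K$ contribute only a free kinetic energy, whose infimum is zero. Replacing $\mathbb R^N$ by $K^\perp$ therefore changes none of the quantities or conditions in (b)–(d). So we assume $K=\{0\}$, and then $\dim\ker A\le1$.

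(b) If $n\notin\operatorname{ran}A$, some vector of $\ker A$ points into $H$. Translation along it moves any compactly supported function into $H$ without changing its energy. Hence $\mu_\infty(A)=\sigma(A)$.

If $n\in\operatorname{ran}A$, then $\ker A\subset T$, so $A$ is invertible. On functions with zero trace, $q$ is the form of $-\Delta+|Ay|^2+\operatorname{tr}A$. On $\mathbb R^N$ this oscillator has discrete spectrum. Its lowest eigenvalue $\sigma(A)$ is simple, with even eigenfunction $\Gamma$. The odd extension $u(-y)=-u(y)$ has the same Rayleigh quotient as $u$ and is orthogonal to $\Gamma$. Hence $\mu_\infty(A)>\sigma(A)$.

If $|A|n=sn$, the variables separate. The bottom of the spectrum of $-\partial_t^2+s^2t^2$ is $s$ on the line and $3s$ on the Dirichlet half-line. This gives the stated value.

(c) Put $\ell(y)=A^+y\cdot n$. Integrating (3) gives
$$q(u)-\sigma(A)\|u\|^2=\big\|\nabla u+u|A|y\big\|^2-2\int_T\ell u^2 .\tag{4}$$
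Take $u=\Gamma(\theta_R+\delta\varphi)$ with $\varphi\in C_c^\infty(\mathbb R^N)$ and $R$ large. Since $\ell$ is odd, the right side of (4) equals
$$O(R^{-1})-4\delta\int_T\ell\,\Gamma^2\varphi+O(\delta^2),$$
where the last term does not depend on $R$. Taking $\delta=0$ gives $\mu_0(A)\le\sigma(A)$.

If $n$ is an eigenvector of $A^+$, then $\ell=0$ on $T$, and (4) gives equality. Otherwise choose $\varphi$ with $\int_T\ell\,\Gamma^2\varphi>0$, then $\delta>0$ small, then $R$ large. This gives $\mu_0(A)<\sigma(A)$.

(d) If $A^+n=0$, use (a) and (c). If $n\in A(T)$, then $\mu_0(A)=E_0(A,sn)$ for all $s$, by (a). Letting $s\to+\infty$ and using Lemmas 6 and 5 gives $\mu_0(A)\le\sigma(B)$, hence equality.

Now suppose that $A^+n\neq0$, $n\notin A(T)$ and $\mu_0(A)=\sigma(B)$. Then $\sigma(B)<\sigma(A)$. Also $B$ is invertible: if $Bz=0$, then $Az\in\mathbb Rn$, so $Az=0$ and $z\in K=\{0\}$.

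Use the partition in (2) with $C_N\rho^{-2}<\sigma(A)-\sigma(B)$. If $\operatorname{supp}\zeta_i$ misses $T$, then $q(\zeta_iu)\ge\sigma(A)\|\zeta_iu\|^2$ by Lemma 5. If it contains a point $z\in T$, the tangential components give
$$q(\zeta_iu)^{1/2}\ge(|Bz|-C\rho)\,\|\zeta_iu\| .$$
So $q(\zeta_iu)\ge\sigma(A)\|\zeta_iu\|^2$ outside a finite set of indices that does not depend on $u$. Consequently, for some $R$ and all admissible $u$,
$$q(u)\ge\big(\sigma(A)-C_N\rho^{-2}\big)\|u\|^2-\sigma(A)\int_{H\cap\{|y|<R\}}u^2 .$$
A normalized minimizing sequence therefore keeps a positive amount of mass in $\{|y|<R\}$. It is bounded in $H^1$ on bounded sets. So a subsequence has a nonzero weak limit $u\in L^2(H)\cap H^1_{\rm loc}$.

Define a linear map by $Sy=\big(-|B|(y'+tB^{-1}a),\ a\cdot y'+a_0t\big)$. Applying (3) on each hyperplane $t=\text{const}$ gives
$$q(v)-\sigma(B)\|v\|^2=\|\nabla v-vSy\|^2\tag{5}$$
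for all admissible $v$. Hence the limit satisfies $\nabla u=uSy$.

It follows that $u$ is smooth and nowhere zero, that $S$ is symmetric, and that $u=Ce^{Sy\cdot y/2}$. This even function lies in $L^2(H)$, so $S$ is negative definite. Both (4) and (5) hold for such a Gaussian. By (5), $q(u)=\sigma(B)\|u\|^2$. By (4) and evenness, $q(u)\ge\sigma(A)\|u\|^2$. This is a contradiction. ∎

## 3. Proof of Theorem 1

Write $Q_j$ for the form $Q$ with parameters $\varepsilon_j,k_j$.

### 3.1 Rescaling

Let $x_j\in\partial\Omega$ converge to $x$. After a rigid motion, $x=0$ and $\Omega$ is locally $\{x_N>\psi(x')\}$, with $\psi(0)=0$ and $\nabla\psi(0)=0$. Put
$$\Phi(z)=(z',z_N+\psi(z')),\qquad F=f\circ\Phi,\qquad z_j=\Phi^{-1}(x_j)\in T .$$
The map $\Phi$ preserves volume, and its derivative at $0$ is the identity. The tangential block of $\hat A=\nabla^2F(0)$ is $B_x$ when $\nabla_Tf(x)=0$, and $\hat A=A_x$ when $\nabla f(x)=0$.

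For $u\in H^1(H)$ supported in a fixed bounded set, define $w$ by $w(\Phi(z_j+\varepsilon_jy))=\varepsilon_j^{-N/2}u(y)$. Then $\|w\|=\|u\|$ and, uniformly in $u$,
$$Q_j(w)=(1+o(1))\|\nabla u-b_ju\|^2+(V(x)+o(1))\|u\|^2+(\beta(x)+o(1))\,\gamma_j\int_Tu^2 .\tag{6}$$
Here, because $F\in C^2$,
$$b_j(y)=\varepsilon_j^{-1}\nabla F(z_j+\varepsilon_jy)=c_j+\hat Ay+o(1),\qquad c_j=\varepsilon_j^{-1}\nabla F(z_j)=:(\tau_j,-s_j).$$

By the chain rule, $\tau_j$ is bounded if and only if $\nabla_Tf(x_j)/\varepsilon_j$ is bounded. In that case
$$\nabla_Tf(x_j)/\varepsilon_j=(\tau_j,0)+o(1),\qquad \partial_nf(x_j)/\varepsilon_j=(1+o(1))s_j+o(1).$$
So $(x_j)$ is a half-space profile exactly when $c_j\to c$. It is a layer profile exactly when $\tau_j\to\tau$, $s_j\to+\infty$ and $\gamma_js_j\to p$.

If instead $x_j\to x$ with $d(x_j)/\varepsilon_j\to\infty$, we rescale about $x_j$ without a chart. Then (6) holds on $\mathbb R^N$ with no boundary term, with $\hat A=A_x$ and $c_j=\nabla f(x_j)/\varepsilon_j$.

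### 3.2 Upper bound

For an interior or half-space profile, insert a fixed almost minimizer of the model problem into (6). For a layer profile, insert the functions of Lemma 6, with $v$ an almost minimizer for $G(B_x,\tau)$. Their boundary term tends to $2p\beta(x)$. In all three cases, along the indices of the profile,
$$\limsup\lambda_j\le\text{the cost of the profile}.\tag{7}$$

### 3.3 Lower bound

We may assume $\lambda_*=\liminf\lambda_j<+\infty$. Pass to a subsequence with $\lambda_j\to\lambda_*$; further subsequences are taken without comment.

Fix $R>0$ and apply (2), with $\rho=R\varepsilon_j$, to a minimizer of $Q_j$. At least one of the nonzero pieces, once normalized, is a function $w_j$ with
$$\|w_j\|=1,\qquad\operatorname{diam}\operatorname{supp}w_j\le R\varepsilon_j,\qquad Q_j(w_j)\le\lambda_j+C_NR^{-2}.$$
We will find a profile whose cost is at most $\liminf Q_j(w_j)$ along a subsequence. Since $R$ is arbitrary, this proves the theorem. Constants below may depend on $R$.

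Choose $x_j\in\operatorname{supp}w_j$, with $x_j\to x$.

**Case 1: $d(x_j)/\varepsilon_j\to\infty$.** Let $u_j$ be the rescaling of $w_j$. By (6),
$$\|\nabla u_j-c_ju_j\|^2=\|\nabla u_j\|^2+|c_j|^2$$
is bounded. So we may assume $c_j\to c$, and $(x_j)$ is an interior profile. Lemma 5 gives $\liminf Q_j(w_j)\ge V(x)+G(A_x,c)$.

**Case 2: $d(x_j)/\varepsilon_j$ is bounded.** Replace $x_j$ by a nearest boundary point. The rescaled functions $u_j$ are supported in a fixed bounded subset of $\bar H$. Put
$$X_j=\|\nabla u_j-b_ju_j\|,\qquad I_j=\int_Tu_j^2 .$$
We have $\|\nabla u_j-c_ju_j\|\le X_j+C$. Take the scalar product of each component of $\nabla u_j-c_ju_j$ with $u_j$, and of the last component with $tu_j$. This gives
$$|\tau_j|\le X_j+C,\qquad|s_j-\tfrac12I_j|\le X_j+C,\qquad s_j\int_Htu_j^2\le C(X_j+1).\tag{8}$$

We claim that $X_j$ and $\gamma_jI_j$ are bounded. If $k=\infty$, then $\beta>0$ and the claim follows from (6). If $k<\infty$, then $\gamma_j\to0$ and $\gamma_j|s_j|\le k_j|\nabla F(z_j)|\le C$. So (8) gives $\gamma_jI_j\le C+o(1)X_j$, and (6) again proves the claim.

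By (8) we may assume $\tau_j\to\tau$, and $s_j$ is bounded below. Two possibilities remain.

*Suppose $s_j$ converges.* Then $c_j\to c$, and $(x_j)$ is a half-space profile. The $u_j$ are bounded in $H^1$. So we may assume that they converge to some $u$, weakly in $H^1$ and strongly in $L^2(H)$ and $L^2(T)$. If $\kappa=\infty$, then $I_j\to0$, so $u$ has zero trace. For every $\kappa$, weak lower semicontinuity in (6) gives
$$\liminf Q_j(w_j)\ge V(x)+E_{\kappa\beta(x)}(A_x,c).$$

*Suppose $s_j\to+\infty$.* By (8), $I_j=2s_j+O(1)$. So $\gamma_js_j$ is bounded, and we may assume $\gamma_js_j\to p$. Then $(x_j)$ is a layer profile and $\gamma_jI_j\to2p$. The last inequality of (8) gives $\|tu_j\|\to0$. Therefore
$$X_j\ge\|\nabla'u_j-(B_xy'+\tau)u_j\|-o(1)\ge G(B_x,\tau)^{1/2}-o(1),$$
by Lemma 5 on each hyperplane $t=\text{const}$. Hence
$$\liminf Q_j(w_j)\ge V(x)+G(B_x,\tau)+2p\beta(x).\qquad∎$$

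## 4. Proof of Theorem 2

A constant sequence $x_j=x$ is a profile if $x\in\Sigma_1\cup\Sigma_2$, or if $x\in\Sigma_3$ and $k<\infty$. Its cost is the term of $\Lambda$ belonging to $x$. By (7), $\limsup\lambda_j\le\Lambda$. By Theorem 1, it remains to show that every profile $x_j\to x$ costs at least as much as the constant profile at $x$.

**Points outside $\Sigma_2$.** If $x\in\Omega$, the profile is interior and $x\in\Sigma_1$. If $x\in\partial\Omega\setminus\Sigma_2$, it is a layer profile, $x\in\Sigma_3$, $k<\infty$ and $p=k\,\partial_nf(x)$. In both cases the claim follows from $G\ge\sigma$. This step does not use tameness.

**Points of $\Sigma_2$.** Write $A=A_x$. For a layer profile we have $p\beta(x)\ge0$, since $p=0$ if $k<\infty$ and $\beta>0$ otherwise. So Proposition 7(a) gives, for every profile and without using tameness,
$$\text{cost}\ge V(x)+\sigma(B),\qquad\text{and}\qquad\text{cost}\ge V(x)+\sigma(A)\ \text{ if }\kappa=\infty .\tag{9}$$
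Suppose one of the three listed conditions in the definition of tameness holds. By Proposition 7 and monotonicity in $\gamma$, the relevant bound in (9) then equals $V(x)+\mu_{\kappa\beta(x)}(A)$, and we are done.

It remains to treat $K=\{0\}$. We have
$$\nabla f(x_j)=A(x_j-x)+o(|x_j-x|).$$
Since $A$ is injective on $T$, boundary points near $x$ satisfy $|x_j-x|\le C|\nabla f(x_j)|$.

- For a half-space profile, a subsequence of $(x_j-x)/\varepsilon_j$ converges to some $z\in T$, and $c=Az$. By Proposition 7(a), the cost equals $V(x)+\mu_{\kappa\beta(x)}(A)$.
- For a layer profile, $\kappa=0$ and $\nabla f(x_j)/|\nabla f(x_j)|\to n$. A subsequence of $(x_j-x)/|\nabla f(x_j)|$ converges to some $z\in T$, and $Az=n$. Proposition 7(d) gives $\mu_0(A)=\sigma(B)$, and (9) applies.
- For an interior profile, $\nabla f(x_j)=O(\varepsilon_j)=o(|x_j-x|)$, so $A$ is singular. Its kernel is not contained in $T$, so $n\notin\operatorname{ran}A$. Proposition 7(b) gives $\mu_{\kappa\beta(x)}(A)\le\mu_\infty(A)=\sigma(A)\le G(A,c)$. ∎

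## 5. Proof of Theorem 3 and Theorem 4(2)

Fix a non-quasianalytic class $C^M$. For Theorem 3 alone one may take $M_l=(l!)^2$.

### Step 1: two flat functions

For $\delta>0$ put $\delta_l=\min(\delta,M_l/M_{l+1})$. The infinite convolution of the uniform densities on $[0,\delta_l]$, $l\ge0$, is a smooth probability density $\varrho$ supported in $[0,\sum\delta_l]$. By [H, Theorem 1.3.5], it satisfies
$$\|\varrho^{(l)}\|_{L^1}\le\frac{2^l}{\delta_0\cdots\delta_{l-1}}\le C_\delta2^lM_l .$$
Moreover $\sum\delta_l\to0$ as $\delta\to0$.

Let $J_j=[4^{-j},2\cdot4^{-j}]$ for $j\ge1$, and let $r_j$ be its midpoint. Convolving indicator functions with such densities gives smooth functions $\chi_j,\vartheta_j:\mathbb R\to[0,1]$ with these properties:

- $\chi_j$ is supported in $J_j$ and equals $1$ near $r_j$;
- $\vartheta_j(t)=0$ for $|t|\le4^{-j}/2$, and $\vartheta_j(t)=1$ for $|t|\ge4^{-j}$;
- $|\chi_j^{(l)}|,\ |\vartheta_j^{(l)}|\le C_j2^lM_l$ for all $l$.

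Choose $\eta_j\in(0,\frac12)$ with $\eta_{j+1}\le\eta_j^3$ and $C_j\eta_j^{1/2}\le2^{-j}$. Define
$$g=\sum_j\eta_j\chi_j,\qquad h'=\sum_j\eta_j^{3/2}\vartheta_j,\qquad h(0)=0 .$$
Both $g$ and $h$ belong to $C^M$ and vanish to infinite order at $0$. Also $g\ge0$, and $h'(t)>0$ for $t\ne0$.

On $J_j$ we have $\eta_j^{3/2}\le h'\le2\eta_j^{3/2}$ and $g|g'|\le2M_12^{-j}\eta_j^{3/2}$. Hence
$$g(t)|g'(t)|=o(h'(t))\qquad\text{as }t\to0.\tag{10}$$
Furthermore, $h'(t)\ge\eta_j^{3/2}$ for $|t|\ge4^{-j}$, while $g(t)\le\eta_j^3$ for $|t|<4^{-j}$. So for any sequence $t_j$, along any subsequence of the indices,
$$h'(t_j)=O(\eta_j^2)\quad\Longrightarrow\quad g(t_j)=o(\eta_j^2).\tag{11}$$

### Step 2: the function $f$

Use the chart $\Phi$ of §3.1 at $x_0=0$. Since $A$ is not tame, $K\ne\{0\}$, and we may assume $e_1\in K$. Let $P$ be the orthogonal projection onto $K\cap e_1^\perp$. Put
$$\omega=Ae_N\ \text{ if }k=\infty,\qquad\omega=e_N\ \text{ if }k<\infty .$$
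In both cases $\omega\in K^\perp$. Define
$$F(z)=\tfrac12Az\cdot z-z_N^3+\tfrac14|Pz|^4+h(z_1)-g(z_1)\,\omega\cdot z .$$
Let $f$ be $F\circ\Phi^{-1}$ times a $C^M$ cutoff that equals $1$ near $0$. Then $f$ is smooth, $\nabla f(0)=0$ and $\nabla^2f(0)=A$.

The function $F\circ\Phi^{-1}$ is a polynomial in $x$, $\psi(x')$, $g(x_1)$ and $h(x_1)$. So $f\in C^M$ if $\partial\Omega$ is analytic.

The gradient of $F$ is the sum of three mutually orthogonal vectors:
$$\nabla F=\big[Az-g\,\omega-3z_N^2e_N\big]+|Pz|^2Pz+\big[h'-g'\,\omega\cdot z\big]e_1 .\tag{12}$$
Here and below $g,g',h'$ are evaluated at $z_1$.

### Step 3: estimates near the origin

All statements in this step concern small $z$ with $z_N\ge0$.

*Suppose $\ker A=K$.* This always holds when $k=\infty$, because then $n\in\operatorname{ran}A$. Let $z^\perp$ be the component of $z$ in $K^\perp$, so that $|z_N|\le|z^\perp|$. By (12),
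$$|z^\perp|\le C|Az|\le C\big(|\nabla F|+g+|z^\perp|^2\big),\qquad h'\le|\nabla F|+C|g'|\,|z^\perp| .$$
Absorbing the quadratic term and then using (10), we get
$$|z^\perp|\le C(|\nabla F|+g),\qquad h'\le C|\nabla F| .\tag{13}$$
If $\nabla F(z)=0$, then $z_1=0$ by (13). Then $g=0$, so $z^\perp=0$, and $Pz=0$ by (12). Thus $z=0$.

*Suppose $k<\infty$.* Then $n\notin A(T)$, so $\ker B=K$ and $|Az|\le C|Bz|$ on $T$. For $z\in T$, (12) gives the orthogonal sum
$$\nabla'F=Bz+|Pz|^2Pz+h'e_1 .$$
Hence, on $T$, $\nabla'F$ vanishes only at $0$, and
$$h'\le|\nabla'F|,\qquad|\partial_NF|\le C|\nabla'F|+g .\tag{14}$$
If $\ker A\ne K$, choose $v\in\ker A\cap K^\perp$ with $v_N=1$. Then $v\cdot\nabla F=-g-3z_N^2$, so $F$ has no critical point with $z_N>0$.

In every case, therefore, $0$ has a neighbourhood $U$ in $\bar\Omega$ in which it is the only critical point of $f$. If $k<\infty$, it is also the only critical point of $f|_{\partial\Omega}$ in $U$. So any profile with limit in $U$ has limit $0$.

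Put $\mu=\mu_\infty(A)$ if $k=\infty$, and $\mu=\mu_0(A)$ if $k<\infty$. Every cost is at least $V(x)-C$, with $C$ independent of $L$. So for large $L$, all profiles with limit outside $U$ cost more than $\mu$.

By (7), (9) and Theorem 1, all limit points of $\lambda(D,k)$ as $D\to0$ lie in $[\sigma(A),\mu]$ if $k=\infty$, and in $[\sigma(B),\mu]$ if $k<\infty$. By Proposition 7(b),(d), the relevant interval has positive length. We now show that both of its endpoints are limit points.

### Step 4: the lower endpoint

Take $\varepsilon_j=\eta_j^{5/4}$.

If $k=\infty$, consider $z=r_je_1+\eta_je_N$. There $\nabla F=O(\eta_j^{3/2})=o(\varepsilon_j)$ by (12), and $z_N/\varepsilon_j\to\infty$. The images of these points form an interior profile of cost $\sigma(A)$.

If $k<\infty$, consider $z=r_je_1$. There $\nabla F=h'(r_j)e_1-\eta_je_N$. The images form a layer profile with $\tau=0$ and $p=0$, of cost $\sigma(B)$.

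By (7), the lower endpoint is a limit point in both cases.

### Step 5: the upper endpoint

Take $\varepsilon_j=\eta_j^2$. Consider any profile with limit $0$, and evaluate all functions at $z=\Phi^{-1}(x_j)$.

If $k=\infty$, then $\nabla F=O(\varepsilon_j)$. By (13) and (11), $g=o(\varepsilon_j)$. Then (13) gives $z_N=O(\varepsilon_j)$. So the profile is of half-space type.

If $k<\infty$, an interior profile costs at least $\sigma(A)\ge\mu$, by Proposition 7(c). For the other two types, $z\in T$ and $\nabla'F=O(\varepsilon_j)$. By (14) and (11), $g=o(\varepsilon_j)$ and $\partial_NF=O(\varepsilon_j)$. So again the profile is of half-space type.

It remains to consider half-space profiles with $g=o(\varepsilon_j)$. For $z\in T$, (12) gives $\nabla F+g\,\omega\in A(T)+K$. Hence $c\in A(T)+K$, and the cost is at least $\mu$ by Proposition 7(a).

Theorem 1 now gives $\lambda(\varepsilon_j^2,k)\to\mu$. ∎

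## 6. Proof of Theorem 4(1)

We use two published results.

- If $C^M$ is quasianalytic, then the real field, expanded by the restrictions of all $C^M$ functions to compact boxes, is o-minimal [RSW].
- In an o-minimal expansion of the real field, every definable function $(0,1)\to\mathbb R$ is monotone near $0$ [vdD, Chapter 3]. So it has a limit at $0$, possibly infinite.

By Theorem 1, it suffices to show that the infimum of the costs does not depend on the sequence $\varepsilon_j\to0$. At limit points $x\notin\Sigma_2$ the constant profile is optimal, as shown in §4, and its cost does not depend on the sequence.

So consider a profile with limit $x\in\Sigma_2$, and let $U$ be a small ball about $x$. According to its type (interior, half-space or layer), define
$$\delta(\varepsilon)=\inf_{y\in U\cap\Omega}\Big(|y-x|+\frac{\varepsilon}{d(y)}+\Big|\frac{\nabla f(y)}\varepsilon-c\Big|\Big),$$
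$$\delta(\varepsilon)=\inf_{y\in U\cap\partial\Omega}\Big(|y-x|+\Big|\frac{\nabla f(y)}\varepsilon-c\Big|\Big),$$
$$\delta(\varepsilon)=\inf_{\substack{y\in U\cap\partial\Omega\\ \partial_nf(y)>0}}\Big(|y-x|+\frac{\varepsilon}{\partial_nf(y)}+\Big|\frac{\nabla_Tf(y)}\varepsilon-\tau\Big|\Big).$$

In $U$, the domain and the functions $d$, $n$ and $\nabla f$ are definable. Hence $\delta$ is definable. The given profile shows that $\liminf_{\varepsilon\to0}\delta(\varepsilon)=0$. Therefore $\delta(\varepsilon)\to0$.

Let $\varepsilon_j'\to0$ be any other sequence. Almost minimizers for $\delta(\varepsilon_j')$ form a profile of the same type, with the same $x$ and the same $c$ or $\tau$. In the layer case $k<\infty$, and $p=k\,\partial_nf(x)=0$ for both profiles. So the two profiles have the same cost. ∎

**Example.** For analytic data with a non-tame Hessian, the limit can depend on higher derivatives, and Theorem 1 computes it. Let $\Omega\subset\mathbb R^2$ coincide with $\{x_2>0\}$ near $0$. Take $k=\infty$, $V=L|x|^2$ with $L$ large, and near $0$
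$$f=\tfrac12(x_2-x_1^2)^2+\tfrac a3x_1^3,\qquad a>0 .$$
Near $0$, the bound $\nabla f=O(\varepsilon)$ forces $x_1^2+x_2=O(\varepsilon)$. So only half-space profiles occur there, and their vectors are exactly $c=(as,-s)$ with $s\ge0$.

Let $\nu(s)$ be the lowest Dirichlet eigenvalue of $-\partial_t^2+(t-s)^2+1$ on $(0,\infty)$. Separating variables gives
$$\lim_{D\to0}\lambda(D,\infty)=\min_{s\ge0}\big(a^2s^2+\nu(s)\big).$$
This value tends to $2$ as $a\to0$ and to $4$ as $a\to\infty$, although the Hessian at $0$ does not depend on $a$.
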